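\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\pr{{\mathbb P}}
\def\A{{\mathfrak A}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\cP{{\cal P}}
\def\cB{{\cal B}}
\def\Alt{{\rm Alt}}
\def\col{{\rm col}}
\def\qed{\hfill $\Box$}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\cl}[1]{\medskip\noindent{\it #1}\smallskip}

\begin{document}

\title{Weakly C--hyperbolic surfaces with amenable fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent We construct an irreducible projective surface whose fundamental group is elementary amenable and whose universal covering maps to the tridisc with discrete fibres. So an algebraic variety can be weakly C--hyperbolic although its fundamental group has no non--abelian free subgroup. The conjecture of Dethloff and Zaidenberg on C--hyperbolic varieties is therefore false for weak C--hyperbolicity, and Lin's Liouville theorem does not extend from almost nilpotent to amenable fundamental groups. The surface is not normal.

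\section{Introduction}

We use the terminology of Dethloff and Zaidenberg [7]. Consider the subsets of a complex space $Y$ on which all bounded holomorphic functions on $Y$ are constant. If none has more than one point, $Y$ is {\it Carath\'eodory hyperbolic}. If all are at most countable, $Y$ is {\it weakly Carath\'eodory hyperbolic}. If $Y$ itself is such a subset, $Y$ is {\it Liouville}. A space $X$ is ({\it weakly}) {\it C--hyperbolic} if it has a (weakly) Carath\'eodory hyperbolic unramified covering. The weak property passes from any covering to the universal covering $\tilde X$; the strong one need not.

How large must the fundamental group of an algebraic variety $X$ be if $\tilde X$ carries many bounded holomorphic functions? Lin [16] showed that $\pi_1(X)$ is not almost nilpotent. His theorem allows arbitrary singularities, and one non--constant bounded function suffices. Much more is predicted by the following conjecture [7, 7.2], which was raised again as a question in Dethloff, Orevkov and Zaidenberg [6]. A group is {\it big} if it has a non--abelian free subgroup.

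\st{Conjecture.} {\it Every C--hyperbolic algebraic variety has a big fundamental group.}

\bigskip

We show that weak C--hyperbolicity forces neither bigness nor even non--amenability. Let $U$ denote the unit disc.

\st{1.1. Theorem.} {\it There is a finitely presented elementary amenable group $G_0$ with the following property. For every finitely presented group $Q$ there exists an irreducible projective surface $X$ such that

\noindent a) $\pi_1(X)\cong G_0\times Q$;

\noindent b) there is a holomorphic map $\tilde X\to U^3$ with discrete fibres.

\noindent In particular, $X$ is weakly C--hyperbolic and Kobayashi hyperbolic.}

\bigskip

For $Q=1$ the group $\pi_1(X)$ is amenable, and so it is not big. If $Q$ is the group of Lodha and Moore [18], it is neither amenable nor big.

The theorem does not settle the conjecture as literally stated. Our functions have discrete common level sets, but they do not separate all points. Also, $X$ is not normal, and we prove nothing about the conjecture for smooth varieties, apart from the observation in (6.1).

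We know of no earlier example of an algebraic variety with amenable fundamental group and non--Liouville universal covering. The closest results are these. Lyons and Sullivan [19] found non--Liouville metabelian coverings of compact curves of genus at least two, and Lin and Zaidenberg [17] found Carath\'eodory hyperbolic ones. Those coverings are far from simply connected, and the base has a big fundamental group. An Inoue surface has a polycyclic fundamental group and is covered by $U\times\C$ (see [16, 17]), but it is neither K\"ahler nor weakly C--hyperbolic. In the other direction, a Galois covering of a compact K\"ahler manifold is Liouville if its group is polycyclic or has subexponential growth (Kaimanovich [13]), and solvable K\"ahler groups are almost nilpotent (Delzant [5]). Finally, every finitely presented group is the fundamental group of a singular projective variety (Simpson [22], Kapovich and Koll\'ar [15], Kapovich [14]). But those varieties are glued from rational pieces, so all their coverings are Liouville.

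The difficulty is that a relation in $\pi_1(X)$ can only be imposed by an algebraic gluing, the bounded functions must survive it, and only finitely many gluings are allowed. We start from a branched covering $\Sigma\to\C$ with very sparse branch values and with $\Sigma\cong U$. Finitely many combinatorial properties of $\Sigma$ turn out to imply that certain groups of piecewise monodromy transformations are elementary amenable. We encode these properties in a finite presentation, all of whose relations can be realized by pinching a projective surface along curves.

Several ideas are borrowed. Pinching is used to prescribe fundamental groups in Simpson [22]. Finite presentability comes from an ascending HNN extension, as in Baumslag [2] and Grigorchuk [11]. Claim 4 of section 4 imitates the proof that $K_2$ is central in the Steinberg group (Milnor [20, 5.1]). For presentations of related groups of piecewise transformations see Grigorchuk and Medynets [12].

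Section 2 fixes notation. The surface $\Sigma$ is studied in section 3, and the group is constructed in section 4. Section 5 contains the geometric realization and the proof of Theorem 1.1. In section 6 we discuss the limits of the result.

\section{Preliminaries}

\noindent{\bf a) Background on groups}

\bigskip

\noindent The {\it elementary amenable} groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. They are amenable, hence not big.

Put ${\bf A}=\{1,2,3\}\times\{0,1,2,\dots\}$. {\it Houghton's group} $H$ consists of the permutations of ${\bf A}$ which, outside a finite set, act by a translation on each of the three rays. It is an extension of $\Z^2$ with kernel the finitary symmetric group, so it is elementary amenable. It is finitely presented (Brown [3]). It has finitely many orbits on each power ${\bf A}^m$, and the pointwise stabilizer of a finite set is isomorphic to $H$.

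For a set $\Omega$, let $\Alt(\Omega)$ be the group of even permutations with finite support. It is generated by the $3$--cycles, with defining relations that involve a bounded number of points each. It is perfect if $\Omega$ is infinite.

\st{b) A triangle group and branched coverings of the plane}

\bigskip

\noindent Let $\Pi\subset{\rm Aut}\,U$ be the triangle group of signature $(2,3,11)$, placed so that the stabilizer of $0$ is generated by an element $r$ of order $11$. The group $\Pi$ is perfect. It maps onto ${\rm PSL}(2,{\mathbb F}_{11})$ with torsion--free kernel. On $\pr^1({\mathbb F}_{11})$ its three generators have cycle types $2^6$, $3^4$ and $1\cdot 11$.

Let $\Pi'$ be the stabilizer of the point fixed by $r$. By the Riemann--Hurwitz formula, $U/\Pi'$ is an elliptic curve, and $U\to U/\Pi'$ is branched over one point only. Hence $\Pi''=[\Pi',\Pi']$ is the normal closure of $r$ in $\Pi'$, the quotient $U/\Pi''$ is $\C$, and $\Pi'/\Pi''$ acts on it as a lattice $\cL$. We normalize so that $0\in U$ maps to $0\in\C$ and $1\in\cL$. The class of $x\in\Pi'$ in $\cL$ is denoted $\bar x$.

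Consider the connected branched coverings of $\C$ that are unramified outside $\cL$ and have ramification indices $1$ or $11$. They are exactly the surfaces $U/\Lambda$ with $\Lambda\subset\Pi''$. To an element $x\Lambda\in\Pi'/\Lambda$ we attach the image of $x^{-1}0$ in $U/\Lambda$. Its further image $-\bar x\in\cL$ is the {\it position} of $x\Lambda$. We shall use three facts.

\begin{itemize}
\item The $\langle r\rangle$--orbits in $\Pi'/\Lambda$ correspond to the points of $U/\Lambda$ over $\cL$. The length of the orbit is the ramification index.
\item Intermediate coverings correspond to $\Pi'$--invariant equivalence relations on $\Pi'/\Lambda$ for which equivalent elements have equal positions.
\item An element $y\in\Pi'$ moves the attached point along a path whose image in $\C$ is a translate of a path depending only on $y$.
\end{itemize}

\section{A hyperbolic Riemann surface and its models}

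\noindent{\bf a) The surface}

\bigskip

\noindent A subset of $\cL$ is a {\it Sidon set} if every non--zero vector is a difference of its elements in at most one way. Choose distinct positive integers $v_k\le 2k^3$, $k\ge1$, that form a Sidon set. For this it is enough that $v_k$ avoids the numbers $v_i+v_j-v_l$ and $(v_i+v_j)/2$ with $i,j,l<k$.

In the group $\bigoplus_{k\ge1}(\Z/11)\,e_k$ put
$$s_1=0,\qquad s_{2k}=s_k+e_k,\qquad s_{2k+1}=s_k+2e_k.$$
These elements are distinct. Take one copy of $\C$, called a sheet, for each element $s$ of the group. Cut every sheet along the vertical half--lines going down from the points $v_k$. Glue the sheets by the following rule. Crossing the $k$-th cut from left to right replaces $s$ by $s+e_k$ if $s$ and $s_k$ have the same first $k-1$ coordinates, and keeps $s$ otherwise. Let $\Sigma=U/\Lambda$ be the component that contains the sheet $0$. It contains all the sheets $s_k$.

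If we remember only the first $k-1$ coordinates of $s$, we get an intermediate covering $\Sigma_k$, with $\Sigma_1=\C$. The covering $\Sigma_{k+1}\to\Sigma_k$ has degree $11$ and is branched at a single point, which lies over $v_k$.

\st{b) Models}

\bigskip

\noindent Put $I=\Pi/\Lambda$ and $I'=\Pi'/\Lambda\subset I$. Let $\Pi_2\subset\Pi'$ be the preimage of $2\cL$. Consider the following relations on $I$:

\begin{itemize}
\item the unary relation $c=I$, and the equality $d\subset I^2$;
\item the $48$ fibres of the map $I\to\Pi/\Pi_2$;
\item $b=\{\iota\in I':r\iota\ne\iota\}$ and $n=I'\setminus b$;
\item the set $\ell$ of quadruples in $I'$ whose positions satisfy $p_1-p_2=p_3-p_4$;
\item the set $e$ of triples $(\kappa,\iota,\iota')$ in $I'$ such that $\kappa\in b$ has position $v_k$ for some $k$, and $\iota,\iota'$ are equivalent under the relation corresponding to $\Sigma_k$.
\end{itemize}

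\noindent Let $\cR$ be the finite set of relations obtained from these by applying powers of $r$ to the individual arguments.

Let $R\in\cR$, let $S$ be a set of its argument places, and let $\Delta$ be one of the groups $\Pi$, $\Pi'$, $\langle r\rangle$. For $x\in\Delta$ let $x_S$ act as $x$ on the places in $S$ and trivially on the others. We call $(R,S,\Delta)$ a {\it symmetry} if $x_SR\in\cR$ for all $x\in\Delta$. For example, $\ell$ is invariant under $\Pi'$ acting on any of the pairs of places $\{1,2\}$, $\{3,4\}$, $\{1,3\}$, $\{2,4\}$, and $e$ is invariant under $\Pi'$ acting on $\{2,3\}$.

Put $q=100$. A {\it model} is a $\Pi$--set $M$ with relations $R^M$, $R\in\cR$, such that $d^M$ is the equality and the following holds.

\medskip

\noindent (M1) For every symmetry $(R,S,\Delta)$ and $x\in\Delta$ we have $x_S(R^M)=(x_SR)^M$.

\smallskip

\noindent (M2) Take a Boolean combination of formulas $R(\xi_1,\dots,\xi_s)$, $R\in\cR$, with at most $q$ occurrences of variables in all. If it holds identically in $I$, then it holds identically in $M$.

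\medskip

\noindent Clearly $I$ is a model, and an ultraproduct of models is a model. We drop the superscript $M$. By (M1), the formulas in (M2) may contain $r\xi$ in place of a variable $\xi$.

Every model has an equivariant map $M\to\Pi/\Pi_2$. The preimage of $\Pi'/\Pi_2$ is $M'=b\cup n$, and $n$ is the fixed point set of $r$ in $M'$. For $\xi,\eta\in M'$ write $\xi\approx\eta$ if $\ell(\xi,\eta,\eta,\eta)$. In $I$ this means equality of positions, so by (M2) it is always an equivalence relation.

\st{3.1. Lemma.} {\it Let $M$ be a model, and let $\Lambda_\xi$ be the stabilizer of $\xi\in M'$.

\noindent a) Suppose that $\ell(\xi_1,\dots,\xi_4)$ holds and $x_i\in\Pi'$. Then $\ell(x_1\xi_1,\dots,x_4\xi_4)$ holds iff $\bar x_1-\bar x_2=\bar x_3-\bar x_4$. In particular, $\Lambda_\xi\subset\Pi''$, and on $\Pi'\xi=\Pi'/\Lambda_\xi$ the relation $\approx$ is the equality of positions.

\noindent b) The branch values of $\Sigma_\xi=U/\Lambda_\xi\to\C$ form a Sidon set.

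\noindent c) If an open disc $D\subset\C$ contains $k$ branch values, then each component of its preimage in $\Sigma_\xi$ is a disc of degree at most $11^k$ over $D$.

\noindent d) $\Sigma_\xi$ is simply connected. The stabilizer of any point $\eta\in M$ is generated by the elements $x^{-1}rx$ with $x\in\Pi$ and $x\eta\in n$.}

\pf a) The four copies of $\Pi'$ that preserve $\ell$ generate the subgroup of $(\Pi')^4$ defined by $\bar x_1-\bar x_2=\bar x_3-\bar x_4$. Indeed, their commutators give $\Pi''$ in each factor. This proves the `if' part.

Put $L=\{\bar x:x\xi\approx\xi\}$. By (M2), $\approx$--equivalent points have the same image in $\Pi'/\Pi_2$, and so $L\subset2\cL$. If $2\bar x\in L$, then the `if' part gives $\ell(x\xi,\xi,\xi,x\xi)$. By (M2) this implies $x\xi\approx\xi$, that is, $\bar x\in L$. Hence $L=\{0\}$.

Now let $\ell(x_1\xi_1,\dots,x_4\xi_4)$ hold. Then $\ell(y\xi_1,\xi_2,\xi_3,\xi_4)$ holds with $\bar y=\bar x_1-\bar x_2-\bar x_3+\bar x_4$. By (M2) we get $y\xi_1\approx\xi_1$, whence $\bar y=0$.

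b) In $I$, and hence in $M$, four points of $b$ with $\ell(\xi_1,\dots,\xi_4)$ satisfy $\xi_1\approx\xi_2$ or $\xi_1\approx\xi_3$. Apply a).

c) For $\kappa,\kappa'\in b$ write $\kappa<\kappa'$ if $e(\kappa',\kappa,r\kappa)$ fails. In $I$ this says that their positions are $v_i$ and $v_j$ with $i<j$. So by (M2) we get a linear order on the branch values of $\Sigma_\xi$. For a branch value $v$ choose $\kappa\in b\cap\Pi'\xi$ in position $v$, and let $\sim_v$ be the relation $e(\kappa,\cdot,\cdot)$. By (M1) and (M2), it does not depend on $\kappa$, and it is a $\Pi'$--invariant equivalence relation that implies $\approx$. Moreover, within $\Pi'\xi$:

\smallskip

(i) all elements of $b$ in position $v$ are $\sim_v$--equivalent;

(ii) if $v<w$, then $\sim_w$ implies $\sim_v$, and $r\kappa\not\sim_w\kappa$ for every $\kappa\in b$ in position $v$.

\smallskip

\noindent Let $w_1<\dots<w_k$ be the branch values in $D$, and let $K$ be a component over $D$. Let $K_j$ be its image in the intermediate covering defined by $\sim_{w_j}$. We get a tower of connected branched coverings
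$$K=K_{k+1}\to K_k\to\dots\to K_1\to D.$$
Take a ramification point of $K$ over $w_i$. By (i) and (ii), its image in $K_j$ has index $1$ over $D$ if $j\le i$, and index $11$ if $j>i$. By (i), all such points have the same image in $K_i$. Thus $K_1\to D$ is unramified, and each $K_{j+1}\to K_j$ is branched over at most one point. By induction, $K_{j+1}$ is a disc of degree $1$ or $11$ over the disc $K_j$.

d) By c), $\Sigma_\xi$ is an increasing union of discs. By Armstrong's theorem [1], $\pi_1(U/\Lambda_\xi)$ is the quotient of $\Lambda_\xi$ by the subgroup generated by its elliptic elements. So these elements generate $\Lambda_\xi$. They are the powers of the $x^{-1}rx$ with $x\in\Pi'$ and $x\xi\in n$. Finally, every $\Pi$--orbit in $M$ meets $M'$. \qed

\st{3.2. Lemma.} {\it $\Sigma$ is biholomorphic to $U$.}

\pf By Lemma 3.1.d it is enough to exclude $\Sigma\cong\C$. Let $D_k\subset\Sigma$ be the $11$--sheeted disc over $\{|w-v_k|<1/2\}$ that meets the sheet $s_k$. Let $P_k$ be the open upper half of that sheet. The $D_k$ are pairwise disjoint, and so are the $P_k$. For $k\ge2$ put $k'=[k/2]$. Then $P_k$ contains a half--disc of $D_k$ and a half--disc of $D_{k'}$.

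Let $h$ be a smooth real function on $\Sigma$ with compact support, and let $m_k$ be its mean value on $D_k$. Let $E$ be its Dirichlet integral, and $E_k$ the part of it over $P_k\cup D_k\cup D_{k'}$. Then $\sum E_k\le4E$. Apply the Poincar\'e inequality on $D_k$, on $D_{k'}$, and on the half--discs of radii $2^j$ in $P_k$ centred at $v_k$ and at $v_{k'}$. The mean values on two consecutive dyadic half--annuli differ by at most a constant times the $L^2$--norm of $dh$ on their union. By the Cauchy--Schwarz inequality we get
$$(m_k-m_{k'})^2\le C\log(2+|v_k-v_{k'}|)\,E_k\le C'j\,E_k\qquad(2^j\le k<2^{j+1}),$$
with absolute constants $C,C'$.

Let $a_j$ be the average of the $m_k$ with $2^j\le k<2^{j+1}$. Then $(a_j-a_{j-1})^2\le4C'j\,2^{-j}E$, and $a_j=0$ for large $j$. Summing, we find $m_1^2\le C''E$. On $\C$, however, there are functions with compact support and arbitrarily small Dirichlet integral that equal $1$ on a given compact set. \qed

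\bigskip

Thus there is a non--constant $\Lambda$--invariant holomorphic function $f:U\to U$. For $\iota=x\Lambda\in I$ put $f_\iota=f\circ x^{-1}$. Then
\begin{equation}
f_{x^{-1}\iota}=f_\iota\circ x\qquad(x\in\Pi,\ \iota\in I).
\end{equation}

\st{c) Programs}

\bigskip

\noindent Fix $m\ge0$ and a finite set $F$. A {\it program} is a rule, the same for all models $M$, that sends $(\xi,i)\in M^m\times F$ to $(x\xi,j)$. Here $x\in\Pi^m$ and $j\in F$ are determined by $i$ and by the truth values of finitely many {\it queries} $R(y_1\xi_{a_1},\dots,y_s\xi_{a_s})$, with $R\in\cR$ and $y_\nu\in\Pi$. Two programs are identified if they agree on all models. The programs that have an inverse program form a group $\cP(m,F)$.

\st{3.3. Proposition.} {\it The group $\cP(m,F)$ is elementary amenable.}

\bigskip

We need the following lemma.

\st{3.4. Lemma.} {\it Let $S$ be a finite set, and let $K$ be a group with a finite symmetric set of generators. Let $K$ act on each member $O$ of a family of subsets of $S\times\Z^N$. Suppose that each $O$ comes with sets $C_1,\dots,C_l\subset\Z^N$, each of which is empty or a coset of a subgroup. Suppose that each generator acts by $(s,v)\mapsto(s',v+w)$, where $s'$ and $w$ depend only on $s$ and on the set of $i$ with $v\in C_i$, and not on $O$. Then the quotient of $K$ by the common kernel of these actions is elementary amenable.}

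\pf The cosets and the empty set are exactly the subsets of $\Z^N$ that are closed under $x-y+z$. They form a countable compact subset ${\cal C}$ of $\{0,1\}^{\Z^N}$. Let $Y\subset S\times{\cal C}^l$ be the closure of the set of all points $(s,C_1-v,\dots,C_l-v)$, where $(s,v)\in O$ and $O$ runs through the family. The given rules define an action of $K$ on $Y\times\Z^N$ by homeomorphisms that commute with translations. Its kernel is the common kernel above. For $g\in K$, the set of $y$ such that $g$ fixes $(y,0)$ is open, since the new state and the displacement are locally constant in $y$. Denote the compact complement of this set by $Y_g$.

Let $Y^\alpha$ be the Cantor--Bendixson derivatives of $Y$. They are empty from some ordinal on, since $Y$ is countable. The subgroups $K_\alpha=\{g:Y_g\cap Y^\alpha=\emptyset\}$ form an ascending normal series from the kernel to $K$. By compactness, $K_\alpha=\bigcup_{\beta<\alpha}K_\beta$ at limit ordinals. If $g\in K_{\alpha+1}$, then $Y_g\cap Y^\alpha$ is compact and discrete, hence finite. So $K_{\alpha+1}/K_\alpha$ has an abelian normal subgroup with a locally finite quotient. The lemma follows by transfinite induction. \qed

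\medskip\noindent{\it Proof of Proposition 3.3.} For $\eta\in M$ and $E\subset\Pi$, count the $\approx$--classes that meet $b\cap E\eta$, and let $\epsilon_E(\eta)$ be the minimum of this number and $2$. Put $\epsilon=\epsilon_\Pi$. The {\it weight} $\sum_a\epsilon(\xi_a)$ of a tuple $\xi$ is preserved by programs. Let $\cP_j$ be the normal subgroup of programs that act trivially in all weights $<j$. Then $\cP_0=\cP(m,F)$ and $\cP_{2m+1}=1$. So it suffices to show that a finitely generated subgroup $K\subset\cP_j$ acts in weight $j$ through an elementary amenable group. Below, `bounded' means bounded in terms of $K$.

There is a finite set $E\subset\Pi$ such that $\sum_a\epsilon_E(\xi_a)\ge j$ whenever a generator of $K$ moves $(\xi,i)$. Otherwise an ultraproduct of counterexamples would give a point of weight $<j$ that is moved. Let $O$ be a $K$--orbit of weight $j$ with more than one point. Then $\epsilon_E(\xi_a)=\epsilon(\xi_a)$ for all $a$ and all points of $O$. Write $\xi_a=\gamma_a\xi_a'$, where $\xi'_a\in M'$ and $\gamma_a$ belongs to a fixed transversal of $\Pi/\Pi'$. Call the index $a$ {\it pinned} if $\epsilon(\xi_a)>0$, and {\it free} otherwise.

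Let $a$ be pinned. If $\epsilon(\xi_a)=1$, the position of $\xi'_a$ stays at bounded distance from the only branch value. If $\epsilon(\xi_a)=2$, it stays at bounded distance from two distinct branch values, and by Lemma 3.1.b the number of such close pairs is bounded. In both cases the number of positions of $\xi'_a$ along $O$ is bounded. The generators move $\xi_a'$ along paths whose images in $\C$ have bounded diameter. So these paths form a connected set lying over a disc of bounded radius. By Lemma 3.1.c, $\xi_a$ takes a bounded number of values on $O$. Number these values.

Let $a$ be free. Then $\Pi''$ fixes $\xi'_a$, and by Lemma 3.1.a the position identifies $\Pi'\xi'_a$ with $\cL$.

Describe a point of $O$ by a pair $(s,v)$. The vector $v\in\cL^m\cong\Z^{2m}$ lists the positions of the free coordinates, with $0$ at the pinned ones. The state $s$ consists of the element $i\in F$, the set of free indices and their $\gamma_a$, the numbers of the pinned coordinates, and a table. The table records which numbered values are sent to which by the finitely many elements of $\Pi$ that the generators apply. The states range over a finite set that does not depend on $O$.

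Fix a state and a query. The set of $v\in\cL^m$ for which the query is true (the pinned entries of $v$ being ignored) is empty or a coset. For $c$, $b$, $n$ the answer does not depend on $v$. For the fibres over $\Pi/\Pi_2$ the condition is a congruence. For $\ell$ use Lemma 3.1.a. The first argument $\kappa$ of a true query $e$ is pinned, so it is fixed by the state. Finally, $d$ and $e(\kappa,\cdot,\cdot)$ are $\Pi'$--invariant equivalence relations on $M'$ that imply $\approx$. So each of them gives a condition that is independent of $v$, or has the form $v_a={\rm const}$, or $v_a-v_{a'}={\rm const}$. Now Lemma 3.4 applies. \qed

\section{A finitely presented group}

\noindent{\bf a) Projections}

\bigskip

\noindent Let $\Omega$ be an infinite set and $\A=\Alt(\Omega)$. Let $\Gamma$ be a group with a homomorphism $\A\to\Gamma$; the image of $\pi\in\A$ is again written $\pi$. For finite $F\subset\Omega$ let $\Gamma_F$ be the centralizer of $\Alt(\Omega\setminus F)$. We call $\Gamma$ {\it stable} if
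$$\Gamma=\bigcup_F\Gamma_F,\qquad\Gamma_\emptyset=1,\qquad[\Gamma_F,\Gamma_{F'}]=1\ \mbox{ for }\ F\cap F'=\emptyset.$$

A {\it partition} is a finite family of homomorphisms $u_\nu:\A\to\Gamma$ with pairwise commuting images such that $\prod u_\nu(\pi)=\pi$. A {\it projection} is the product $u$ of a subfamily of a partition. Its complement is $u'(\pi)=u(\pi)^{-1}\pi$. Two projections are {\it compatible} if they come from one partition. Let $N(u)$ be the centralizer of $u'(\A)$, and write $v\le u$ if $v(\A)\subset N(u)$. Note that $u(\Alt(F))\subset\Gamma_F$.

\st{4.1. Lemma.} {\it Let $\Gamma$ be stable.

\noindent a) $N(u)$ and $N(u')$ commute and intersect trivially.

\noindent b) A family of pairwise compatible projections generates a Boolean algebra of projections. Any finitely many of its elements come from one partition, and the operations on them are the set--theoretic ones. Their images lie in the group generated by $\A$ and the images of the given projections.

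\noindent c) Let $\tau$ be an injective endomorphism of $\Gamma$ that fixes $\A$ pointwise. Then $\tau u,\tau v$ are compatible iff $u,v$ are, and $\tau$ preserves the Boolean operations.}

\pf a) The intersection centralizes $\A$, so it is trivial. Let $g\in N(u)$ and $h\in N(u')$ lie in $\Gamma_F$. Choose $\pi\in\A$ with $\pi F\cap F=\emptyset$. Conjugation by $u(\pi)$ fixes $h$ and sends $g$ to $\pi g\pi^{-1}\in\Gamma_{\pi F}$. Hence $[g,h]=1$.

b) Let $\Gamma'$ be the group generated by $\A$ and the images of the family. Let $u$ belong to the family. Compatibility gives $\Gamma'\subset N(u)\times N(u')$. Take a partition with values in $\Gamma'$, and split each member $v$ into its two components. The result is a finer partition, and $u$ is the product of the components in $N(u)$. Since $\A$ is perfect, the component of $v$ in $N(u)$ has the image $[v(\A),u(\A)]$. So the new partition again has values in $\Gamma'$. By induction, any finitely many members of the family come from one partition. For two projections $u,v$ from one partition, $v\wedge u$ is the component of $v$ in $N(u)$. So the operations do not depend on the partition.

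c) By b), compatible projections $\tau u,\tau v$ come from a partition with values in $\tau\Gamma$. The rest is clear. \qed

\st{b) Generators and relations}

\bigskip

\noindent We first describe an action. Put ${\bf L}=\{1,2,3\}\times[0,\infty)$. We regard an element $(i,k)\in{\bf A}$ as the interval $\{i\}\times[k,k+1)$ and call it a {\it cell}. The group $H$ acts on ${\bf L}$ by permuting the cells, and $t$ acts by multiplication by $q$. For a cell $B$, the interval $tB$ is the union of $q$ cells $B^0,\dots,B^{q-1}$. For $h\in H$ we have $\hat h=tht^{-1}\in H$.

Let $\Omega$ be another copy of ${\bf A}$, whose elements we call {\it tracks}. Put $T=H\times H$, with the second factor acting on $\Omega$. Thus $\A\subset T$. Let $J$ be the set of pairs $(\varphi,i)$, where $\varphi:{\bf L}\to I$ is any map and $i\in\Omega$. The group $T$ and the element $t$ act on $J$ in the natural way.

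For $R\in\cR$ and distinct cells $B_1,\dots,B_s$, the {\it label} $R(B_1,\dots,B_s)$ is the set of those $\varphi$ that are constant on each $B_\nu$ and whose values there satisfy $R$. A {\it test} is a Boolean combination of labels that involves at most $4q$ cells. Define two further kinds of permutations of $J$.

\begin{itemize}
\item For a test $u$ and $\pi\in\A$, the map $u(\pi)$ sends $(\varphi,i)$ to $(\varphi,\pi i)$ if $\varphi\in u$. It fixes the other points.
\item For $x\in\Pi$, the map $\psi_{B,i}(x)$ multiplies $\varphi|_B$ by $x$ if the track is $i$ and $\varphi$ is constant on $B$. It fixes the other points.
\end{itemize}

\noindent For a label $u=R(B_1,\dots,B_s)$ put $\hat u=tu$ and $u^a=R(B_1^a,\dots,B_s^a)$. Then $\hat u$ is a test, since for every $a$
\begin{equation}
\hat u=u^a\cap\bigcap_\nu\hat c(B_\nu),\qquad\mbox{where}\quad\hat c(B)=\bigcap_{a'\ne a''}d(B^{a'},B^{a''}).
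\end{equation}

Let $G$ be the abstract group generated by $T$, $t$ and symbols $u(\pi)$, $\psi_{B,i}(x)$, subject to the following relations. The symbol $u(\pi)$ is said to use the tracks moved by $\pi$, and $\psi_{B,i}(x)$ uses the track $i$.

\medskip

\noindent (G1) The maps $u:\A\to G$ and $\psi_{B,i}:\Pi\to G$ are homomorphisms. Conjugation by $T$ permutes the symbols through its action on cells and tracks. Also $t(h,h')t^{-1}=(\hat h,h')$, and $tu(\pi)t^{-1}=\hat u(\pi)$ for every label $u$.

\smallskip

\noindent (G2) The test that is always true gives the inclusion $\A\subset T$. If $u,v$ are disjoint tests that together involve at most $4q$ cells, then $u(\A)$ and $v(\A)$ commute, and $(u\cup v)(\pi)=u(\pi)v(\pi)$.

\smallskip

\noindent (G3) Symbols that use disjoint sets of tracks commute. So do $\psi_{B,i}(x)$ and $\psi_{B',i}(y)$ for $B\ne B'$.

\smallskip

\noindent (G4) Let $u=R(B_1,\dots,B_s)$, and let $\pi$ be a $3$--cycle with support $F$. If $(R,S,\Delta)$ is a symmetry and $x\in\Delta$, then $\prod_{\nu\in S,\,i\in F}\psi_{B_\nu,i}(x)$ conjugates $u(\pi)$ to $(x_SR)(B_1,\dots,B_s)(\pi)$. If $B$ is none of the $B_\nu$, then $\prod_{i\in F}\psi_{B,i}(x)$ commutes with $u(\pi)$ for all $x\in\Pi$.

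\smallskip

\noindent (G5) $\psi_{B,i}(r)$ commutes with $n(B)(\A)$. The group $\psi_{B,i}(\Pi)$ commutes with $c(B)'(\A)$, where $c(B)'$ is the complementary test.

\smallskip

\noindent (G6) Put $\hat\psi_{B,i}=t\psi_{B,i}t^{-1}$ and $\Psi_{B,i}=\prod_a\psi_{B^a,i}$. Define $\chi_{B,i}$ by
$$\Psi_{B,i}(x)=\hat\psi_{B,i}(x)\,\chi_{B,i}(x).$$
Then $\chi_{B,i}$ is a homomorphism, and its image commutes with $\hat\psi_{B,i}(\Pi)$ and with $\hat c(B)(\A)$.

\medskip

All these relations hold for the permutations of $J$ defined above. For (G5), note that $\psi_{B,i}(r)$ fixes every point with $\varphi\in n(B)$. For (G6), note that $\Psi_{B,i}(x)$ preserves the set $\hat c(B)$. The map $\hat\psi_{B,i}(x)$ is its restriction to this set, and $\chi_{B,i}(x)$ is its restriction to the complement. So $G$ acts on $J$.

\st{4.2. Theorem.} {\it The group $G$ is elementary amenable.}

\pf Let $\Gamma^+\subset G$ be generated by all the symbols $u(\pi)$ and $\psi_{B,i}(x)$. It is normalized by $T$. By (G2), $u'(\pi)=u(\pi)^{-1}\pi$, and $(u\cap v)(\A)=[u(\A),v(\A)]$ for tests on a common set of $4q$ cells. So $\Gamma^+$ is generated by $\A$, the labels and the $\psi_{B,i}$.

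\cl{Claim 1. $t\Gamma^+t^{-1}\subset\Gamma^+$. The quotient $\Gamma$ of $\Gamma^+$ by its centre is stable, and conjugation by $t$ induces an injective endomorphism $\tau$ of $\Gamma$.}

For labels the inclusion is part of (G1). Fix $B$ and omit it from the notation. Let $\pi i=j\ne i$. By (G5), conjugated by $t$, the element $\hat c(\pi)$ conjugates $\hat\psi_i$ to $\hat\psi_j$. By (G6) it commutes with $\chi_i$. Therefore
$$a_j(x):=\Psi_i(x)\,\hat c(\pi)\,\Psi_i(x)^{-1}\,\hat c(\pi)^{-1}=\hat\psi_i(x)\,\hat\psi_j(x)^{-1}.$$
For distinct $i,j,k$ we get $[a_j(x),a_k(y)]=\hat\psi_i([x,y])$. Since $\Pi$ is perfect, $\hat\psi_i(\Pi)\subset\Gamma^+$. As $j,k$ are arbitrary, we also see that $\hat\psi_i$ and $\chi_i$ commute with all symbols that do not use the track $i$.

Let an element of $\Gamma^+$ or of $\Gamma$ centralize $\Alt(\Omega\setminus F)$. By conjugating a word that represents it, we can move all its tracks outside $F$ away from any given finite set. By (G3) this shows that $[\Gamma_F,\Gamma_{F'}]=1$ for disjoint $F,F'$. It also shows that the centre of $\Gamma^+$ is the centralizer of $\A$. Since $t$ centralizes $\A$, the map $\tau$ is well defined and injective. Finally, if $g$ centralizes $\A$ modulo the centre, then $\pi\mapsto[g,\pi]$ is a homomorphism from $\A$ to an abelian group, so it is trivial. Thus $\Gamma_\emptyset=1$, and Claim 1 is proved.

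\medskip

By Claim 1, the increasing union of the groups $t^{-k}(\Gamma^+T)t^k$ is normal in $G$ with cyclic quotient. So it remains to show that $\Gamma$ is elementary amenable. From now on we work in $\Gamma$.

By (G2), the tests are projections, and the labels are pairwise compatible. Let $P=\bigoplus_{B\in{\bf A}}\Pi$. For $p\in P$ put $p_i=\prod_B\psi_{B,i}(p_B)$ and $p_F=\prod_{i\in F}p_i$. The formula
$$p\cdot g=p_F\,g\,p_F^{-1}\qquad(g\in\Gamma_F)$$
defines an action of $P$ on $\Gamma$ by automorphisms that fix $\A$. So $P$ acts on projections. By (G4), for a label $u$ the translate $p\cdot u$ depends only on the components of $p$ at the cells of $u$.

\cl{Claim 2. All translates $p\cdot u$ of labels are pairwise compatible.}

For $p\in P$ let $p^a\in P$ have the component $p_B$ at each cell $B^a$, and trivial components elsewhere. Put $p^*=p^0\cdots p^{q-1}$. By (G4), $p^*$ fixes the labels $d(B^a,B^{a'})$. Hence it fixes every $\hat c(B)$.

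Let $u=R(B_1,\dots,B_s)$. By (G6) and Lemma 4.1.a, $\chi_{B_\nu,i}$ centralizes the image of every projection $\le\hat c(B_\nu)$. So $\hat\psi_{B_\nu}$ and $\Psi_{B_\nu}$ act in the same way on such projections, and they preserve this class. Treating the cells $B_\nu$ one after another and using (2), we obtain
\begin{equation}
\tau(p\cdot u)=p^*\cdot\hat u=(p^0\cdot u^0)\wedge\bigwedge_\nu\hat c(B_\nu).
\end{equation}
Let $v$ be another label. The projection $p^0\cdot u^0=p^*\cdot u^0$ is compatible with $v^1=p^0\cdot v^1$. It is also compatible with every $\hat c(B)=p^*\cdot\hat c(B)$. So $p^0\cdot u^0$, $v^1$ and the $\hat c(B)$ are pairwise compatible. By (2) and (3), the Boolean algebra they generate contains $\tau(p\cdot u)$ and $\tau v=\hat v$. By Lemma 4.1.c, $p\cdot u$ and $v$ are compatible. This proves Claim 2.

\medskip

Let $\cB$ be the Boolean algebra generated by the translates of the labels, and let $Z$ be its Stone space. We identify the elements of $\cB$ with the open and closed subsets of $Z$. The group $P$ acts on $Z$. Call a cell $B$ {\it alive} at $z\in Z$ if $z\in c(B)$.

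\cl{Claim 3. For every $z\in Z$ there are a model $M_z$ and points $\xi_B\in M_z$, one for each alive cell $B$, with the following property. For $p\in P$, the point $pz$ lies in $R(B_1,\dots,B_s)$ iff all $B_\nu$ are alive and $R(p_{B_1}\xi_{B_1},\dots,p_{B_s}\xi_{B_s})$ holds in $M_z$.}

By (3), $\tau$ restricts to an injective endomorphism of $\cB$. So there is $z'\in Z$ such that $z\in v$ iff $z'\in\tau v$, for all $v\in\cB$. If $B$ is alive at $z$, then $z'\in\hat c(B)$. By (G4) it follows that for every $p\in P$
\begin{equation}
pz'\in c(B^a),\qquad\mbox{and}\qquad pz'\in d(B^a,B^{a'})\ \mbox{ if }\ p_{B^a}=p_{B^{a'}}.
\end{equation}

Consider the free $\Pi$--set of symbols $xB$, where $x\in\Pi$ and $B$ is alive. Let $x_1B_1,\dots,x_sB_s$ be such symbols; the cells $B_\nu$ may repeat. Choose pairwise distinct cells $B_\nu^{a_\nu}$, and $p\in P$ with the component $x_\nu$ at $B_\nu^{a_\nu}$. Declare $R(x_1B_1,\dots,x_sB_s)$ to be true if $pz'\in R(B_1^{a_1},\dots,B_s^{a_s})$.

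This does not depend on the choices. Indeed, we may change one cell at a time, and we have the identity of tests
$$d(C,C')\cap R(\dots,C,\dots)=d(C,C')\cap R(\dots,C',\dots).$$
It holds in $\cB$ by (G2), and (4) applies.

Property (M1) follows from (G4). To check (M2), take a formula that holds identically in $I$, and substitute symbols $xB$ for its variables. Give each of the at most $q$ occurrences its own cell $B^a$. The formula then becomes a test. This test contains the intersection of the labels $c$ of these cells with the labels $d$ that join occurrences of the same variable. By (G2) the same inclusion holds in $\cB$, and by (4) the formula is true.

In particular, $d$ is a $\Pi$--invariant equivalence relation that respects all $R\in\cR$. Let $M_z$ be the quotient, and let $\xi_B$ be the class of $B$. The stated property follows from (3), applied to $p^{-1}$. This proves Claim 3.

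\medskip

Fix finite sets $S$ of cells and $F$ of tracks. Consider the generators $\pi$, $u(\pi)$, $\psi_{B,i}(x)$, where $u$ is a label, all cells lie in $S$, and all tracks lie in $F$. For each $S'\subset S$, each of them defines an element of $\cP(|S'|,F)$ by the same rules as on $J$. Here a label involving a cell outside $S'$ counts as false, and $\psi_{B,i}$ acts trivially for $B\notin S'$.

\cl{Claim 4. A word $w$ in these generators that gives the identity program for every $S'\subset S$ is trivial in $\Gamma$.}

Choose distinct tracks $l,l'\notin F$. For $v\in\cB$, $p\in P$ and $i\in F$ put
$$\sigma(v,p,i)=p_i\,v((i\,l\,l'))\,p_i^{-1}=(p_lp_{l'})^{-1}\,(p\cdot v)((i\,l\,l'))\,(p_lp_{l'}).$$
The first expression shows that conjugation by $\psi_{B,i}(x)$ replaces $p_B$ by $xp_B$, and that $\psi_{B,j}(x)$ commutes with $\sigma(v,p,i)$ for $j\in F\setminus\{i\}$. The second one shows that $u(\pi)$ conjugates $\sigma(v,p,i)$ to $\sigma(v,p,\pi i)$ if $p\cdot v\le u$, and commutes with it if $p\cdot v\le u'$.

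Fix $z\in Z$ and $i\in F$. Let $S'$ consist of the cells of $S$ that are alive at $z$. By Claim 3, for all $v$ inside a small neighbourhood of $z$, these rules follow the run of the program $w$ on the point $((\xi_B)_{B\in S'},i)$. That run returns to its start. Hence
$$w\,v((i\,l\,l'))\,w^{-1}=\sigma(v,p,i),$$
where $p$ does not depend on $v$, is supported in $S$, and satisfies $p_B\xi_B=\xi_B$ for $B\in S'$.

We check that $p_i$ commutes with $v(\A)$ once the neighbourhood is small enough. If $B\in S\setminus S'$, we may assume $v\le c(B)'$, and we use (G5) and Lemma 4.1.a. If $B\in S'$, then by Lemma 3.1.d the element $p_B$ is a product of powers of elements $x^{-1}rx$ with $x\xi_B\in n$. Regard $x$ as an element of $P$ supported at $B$. By Claim 3 we may assume $x\cdot v\le n(B)$. By (G5) and Lemma 4.1.a, $\psi_{B,i}(r)$ commutes with $(x\cdot v)(\A)$. Applying the automorphism $x^{-1}$, we see that $\psi_{B,i}(x^{-1}rx)$ commutes with $v(\A)$.

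Thus $w$ commutes with $v((i\,l\,l'))$ for every $v$ inside some neighbourhood of $z$. By compactness, $Z$ is a finite disjoint union of such sets $v$. So $w$ commutes with $(i\,l\,l')$ for all $i\in F$. It also commutes with $\Alt(\Omega\setminus F)$. These permutations generate $\A$, whence $w\in\Gamma_\emptyset=1$. This proves Claim 4.

\medskip

By Claim 4, every finitely generated subgroup of $\Gamma$ is a quotient of a subgroup of a finite product of groups $\cP(m,F)$. By Proposition 3.3, $\Gamma$ is elementary amenable. \qed

\section{Proof of Theorem 1.1}

\noindent{\bf a) Admissible presentations}

\bigskip

\noindent A {\it coordinate map} is a homomorphism $\Pi\to\Pi^k$ each of whose components is the identity or trivial. Consider presentations whose generators are a group $\Pi^k$, $k\ge3$, and finitely many {\it letters}, and whose relations are of two kinds:

\medskip

\noindent (A) finitely many words in the letters;

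\smallskip

\noindent (B) finitely many families
$$\alpha(x)\,w_\gamma\,\beta(x)^{-1}=w_{x\gamma}\qquad(x\in\Delta,\ \gamma\in\Delta/\Delta').$$
Here $\alpha,\beta$ are coordinate maps, $\Delta$ is one of $\Pi$, $\Pi'$, $\langle r\rangle$, the subgroup $\Delta'$ has finite index in $\Delta$, and the $w_\gamma$ are words in the letters.

\medskip

\noindent A group with such a presentation is finitely presented. We call the presentation {\it admissible} if, in addition, the group acts on a set $J^*$ with a map $\col:J^*\to I$ such that:

\smallskip

(i) the letters preserve $\col$;

(ii) for each $\zeta\in J^*$, either $\col(x\zeta)=\col(\zeta)$ for all $x\in\Pi^k$, or there is an index $a$ with $\col(x\zeta)=x_a\,\col(\zeta)$ for all $x\in\Pi^k$;

(iii) every index $a$ occurs in (ii).

\st{5.1. Lemma.} {\it For every finitely presented group $Q$, the group $G\times Q$ has an admissible presentation.}

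\pf Fix a cell $B_0$ and four tracks $i_0,\dots,i_3$. As the factors of $\Pi^k$, $k=3q+2$, take the $\psi_{B_0^a,i_\nu}$ with $\nu=1,2,3$, together with $\hat\psi_{B_0,i_0}$ and $\chi_{B_0,i_0}$. They commute in $G$ by (G3), (G6) and the proof of Claim 1. As letters take $t$, finitely many generators of $T$, and one symbol $u(\pi)$ from each $T$--orbit of pairs (test, $3$--cycle).

Every symbol $\psi_{B,i}(x)$, and every $u(\pi)$ with $\pi$ a $3$--cycle, is a $T$--conjugate of a chosen one. The stabilizer in $T$ of the index $(B,i)$ or $(u,\pi)$ is finitely generated, because it contains the pointwise stabilizer of finitely many cells and tracks with finite index. So finitely many relations (A) and (B) express that $T$ permutes the symbols as in (G1).

In the other relations it is enough to use $3$--cycles and generators of $T$. Each relation on the symbols then involves a bounded number of cells and tracks. So they fall into finitely many families up to conjugation by $T$; for the relations containing $t$ we conjugate by $tTt^{-1}\subset T$. After conjugation, a relation saying that two copies of $\Pi$ commute holds in $\Pi^k$. The same is true of the requirement that $\chi_{B,i}$ be a homomorphism. Every other relation involving $\psi$ or $\chi$ has the form (B). The remaining ones have the form (A).

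Put $J^*=J\times{\bf L}$ and $\col(\varphi,i,\omega)=\varphi(\omega)$. On ${\bf L}$ we let $t$ and the first factor of $T$ act as before, and the other generators trivially. Then (i) is clear. For (ii), let $\omega$ lie in the cell $B$. On the tracks $i_1,i_2,i_3$ only the factor $\psi_{B,i}$, if it is present, can change $\varphi(\omega)$. On the track $i_0$, with $B\subset tB_0$, only $\hat\psi$ can change it if $\varphi\in\hat c(B_0)$, and only $\chi$ otherwise. In each case that factor multiplies $\varphi(\omega)$ if $\varphi$ is constant on $B$, and keeps it otherwise. These conditions on $\varphi$ are $\Pi^k$--invariant. This gives (ii) and (iii).

Finally, add the generators of $Q$ as letters that act trivially on $J^*$, with the relations of $Q$ and the commutation relations. \qed

\st{b) Geometric realization}

\st{5.2. Proposition.} {\it Let $G_1$ and $G_2$ have admissible presentations. Then there is an irreducible projective surface $X$ with $\pi_1(X)\cong G_1\times G_2$ such that the common level sets of the bounded holomorphic functions on $\tilde X$ are discrete.}

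\pf Let $\Pi^{k_1},\Pi^{k_2}$ occur in the two presentations, and put $k=k_1+k_2\ge6$. The group $G_1\times G_2$ acts on $J^*=J_1^*\sqcup J_2^*$, and (i)--(iii) hold for this action.

\cl{The pieces.}

By Serre [21] there is a simply connected projective manifold $W$ with a free action of ${\rm PSL}(2,{\mathbb F}_{11})$. Then $V=(U\times W)/\Pi$ is a projective manifold with fundamental group $\Pi$. Take as base point the image of a point $o\in\{0\}\times W$. For a subgroup $\Delta'\subset\Pi$ put $V_{\Delta'}=(U\times W)/\Delta'$ if $\Delta'$ has finite index, and $V_{\Delta'}=(\{0\}\times W)/\Delta'$ if $\Delta'\subset\langle r\rangle$. A coordinate map induces a morphism from $V_{\Delta'}$ to a power of $V$.

To each letter $s$ of $G_1$ assign $V_s=V^{k_2}$, and let both $\alpha_s,\beta_s:V_s\to V^k$ be the inclusion over the base point of $V^{k_1}$. To each family (B) of $G_1$ assign a new letter $s$, standing for the word $w_\gamma$ with $\gamma=\Delta'$. For it put $V_s=V_{\Delta'}\times V^{k_2}$, $\alpha_s=\alpha\times{\rm id}$ and $\beta_s=\beta\times{\rm id}$. Do the same with $G_1$ and $G_2$ exchanged.

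Attach to $V^k$ the cylinders $V_s\times[0,1]$ by means of $\alpha_s$ and $\beta_s$. The fundamental group of the result is generated by $\Pi^k$ and the letters, with the relations
\begin{equation}
\alpha_s(x)\,s=s\,\beta_s(x)\qquad(x\in\pi_1(V_s)).
\end{equation}
If both maps send a point $y\in V_s$ to the base point, we call $\{y\}\times[0,1]$ a {\it vertical loop}. Each letter is a vertical loop. For a family (B) and $x\in\Delta$, the vertical loop at the image of $x^{-1}o$ represents $\alpha(x)s\beta(x)^{-1}$. Hence $G_1\times G_2$ is the quotient of this group by finitely many non--empty words in vertical loops, which we call {\it relators}. They express (A), (B), and the commutation of the letters of $G_1$ with those of $G_2$.

\cl{The curves.}

For each occurrence of a vertical loop $\{y\}\times[0,1]$ in a relator, mark a point of $V_s\times\pr^1$ over $y$, all marked points being distinct. Let $C_s\subset V_s\times\pr^1$ be a smooth complete intersection curve through the marked points and through a point over the base point. By the Lefschetz theorem, $\pi_1(C_s)\to\pi_1(V_s)$ is onto.

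Take two copies $C_s^-,C_s^+$ of each $C_s$, regarded as the two ends of $C_s\times[0,1]$. In each relator, glue the end point of each occurrence to the starting point of the next one, cyclically. This gives a nodal curve $Y$. The maps $\alpha_s$ on $C_s^-$ and $\beta_s$ on $C_s^+$ define a morphism $\rho:Y\to V^k$. Let $Y'$ be obtained from the disjoint union of the $C_s$ by gluing transversally, for each relator, all its marked points into one point. There is a finite surjection $\mu:Y\to Y'$.

Choose ample line bundles $A$ on $V^k$ and $A'$ on $Y'$ such that $\mu^*A'\otimes\rho^*A^{-1}$ is very ample. With $\rho$ it embeds $Y$ into $Z=V^k\times\pr^N$. The ample bundle $A\boxtimes{\cal O}(1)$ restricts to $\mu^*A'$ on $Y$.

\cl{The surface.}

Put $D=\dim Z$. Let $S\subset Z$ be the reduced intersection of $D-2$ general hypersurfaces of large degree that contain $Y$. By Bertini's theorem on $Z\setminus Y$, it is an irreducible surface. The Lefschetz theorem holds for arbitrary linear sections of a projective manifold (Goresky and MacPherson [10, II.1.2]). So $\pi_1(S)\cong\pi_1(Z)=\Pi^k$.

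The natural map $\phi:Z\to(U/\Pi)^k$ is finite on $S$. Indeed, the pairs of distinct points of $Z\setminus Y$ in one fibre of $\phi$ form a variety of dimension $2D-k$. For such a pair, lying on $S$ imposes $2(D-2)>2D-k$ conditions. So $\phi$ is injective on $S\setminus Y$. Nor does $\phi$ contract a curve $C_s^\pm$, since $\pi_1(C_s)$ maps onto a factor $\Pi$, while the fibres of $\phi$ have finite fundamental groups.

Let $X=S\cup_YY'$ be the pinching of $S$ along $\mu$. By Ferrand [9, 5.4] it exists as a scheme, its functions being the pairs of functions on $S$ and $Y'$ that agree on $Y$. The map $S\to X$ is finite and surjective, so $X$ is an irreducible complete surface. The bundles $A\boxtimes{\cal O}(1)$ and $A'$ glue to a line bundle on $X$. It is ample because its pull--back to $S$ is ample. Thus $X$ is projective.

To compute $\pi_1(X)$, attach to $S$ the cylinders $C_s\times[0,1]$. The segments over the marked points of a relator form a circle; attach a disc along it. Collapsing all segments $\{y\}\times[0,1]$ and all discs gives $X$. This is a semialgebraic map of compact polyhedra with contractible fibres, so it is a homotopy equivalence. By van Kampen's theorem, $\pi_1(X)$ is presented by (5) and the relators. Hence $\pi_1(X)\cong G_1\times G_2$.

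\cl{The functions.}

The universal covering $\tilde S$ has an equivariant map to $U^k$. Its fibres are discrete, since $\phi$ is finite on $S$. The space $\tilde X$ is obtained from $(G_1\times G_2)\times\tilde S$ by the identifications
$$(gx,y)=(g,xy)\quad(x\in\Pi^k),\qquad(g,y^-)=(gs,y^+)\quad(y\in\tilde C_s),$$
where $y\mapsto y^\pm$ are the lifts of the two inclusions of $C_s$ determined by the base points.

By (1) and (ii), for each $\zeta\in J^*$ there is a holomorphic function $F_\zeta:U^k\to U$ with
$$F_\zeta(x\,0)=f_{\col(x^{-1}\zeta)}(0)\qquad(x\in\Pi^k).$$
It is constant in the first case of (ii), and it equals $f_{\col(\zeta)}(y_a)$ in the second. We claim that
\begin{equation}
F_{x^{-1}\zeta}=F_\zeta\circ x\ \mbox{ on }U^k,\qquad F_\zeta\circ\alpha_s=F_{s^{-1}\zeta}\circ\beta_s\ \mbox{ on }\tilde V_s.
\end{equation}
The first equality follows from (1) and (ii). For the second, (5) and (i) give
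$$\col(\beta_s(x)^{-1}s^{-1}\zeta)=\col(s^{-1}\alpha_s(x)^{-1}\zeta)=\col(\alpha_s(x)^{-1}\zeta)\qquad(x\in\pi_1(V_s)).$$
So the two sides agree on an orbit of $\pi_1(V_s)$. On a connected Galois covering of a compact complex space, a bounded holomorphic function that vanishes on an orbit is zero (see [17, 1.10.a]). This proves (6).

Fix $\zeta$. By (6), the functions $F_{g^{-1}\zeta}$ on the sets $\{g\}\times\tilde S$ respect all identifications. On the preimage of $Y'$ they give a continuous function that is holomorphic on each branch. So they define a holomorphic function $\tilde X\to U$.

Now fix $g$ and let $\zeta$ vary. By (iii), for each index $a$ one of these functions restricts on $\{g\}\times\tilde S$ to a non--constant function of $y_a$ alone. So every common level set meets $\{g\}\times\tilde S$ in a discrete set. It is therefore a countable analytic subset of $\tilde X$, and hence discrete. \qed

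\st{Proof of Theorem 1.1}

\bigskip

\noindent Put $G_0=G\times G$. It is elementary amenable by Theorem 4.2 and finitely presented by Lemma 5.1. Apply Proposition 5.2 to $G_1=G$ and $G_2=G\times Q$. This gives a).

For b) we use Baire's theorem in the Banach space $H^\infty(\tilde X)$ three times. Each of the countably many conditions below fails only on a closed subspace, and that subspace is proper because the common level sets are discrete. Choose $h_1$ non--constant on every irreducible component of $\tilde X$. Then choose $h_2$ such that $dh_1\wedge dh_2\not\equiv0$ on every component. An irreducible curve on which $h_1$ and $h_2$ are both constant lies in the singular locus of $\tilde X$ or in the closure of the zero set of $dh_1\wedge dh_2$. So there are only countably many such curves. Choose $h_3$ non--constant on each of them. After rescaling, $(h_1,h_2,h_3)$ maps $\tilde X$ to $U^3$ with discrete fibres.

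By Liouville's theorem $X$ contains no entire curve. Being compact, it is Kobayashi hyperbolic by Brody's theorem. \qed

\section{Miscellaneous}

\noindent{\bf a) Uniformization by bounded domains}

\bigskip

\noindent The interest of [7] in C--hyperbolicity comes from varieties uniformized by bounded domains. For compact ones, amenability is excluded. The argument is short and may be known.

\st{6.1. Proposition.} {\it A group that acts freely, properly discontinuously and cocompactly by automorphisms of a bounded domain $D\subset\C^m$ is not amenable.}

\pf The form $dz_1\wedge\dots\wedge dz_m$ is harmonic and square integrable for any invariant Hermitian metric. By Dodziuk [8], integration over the simplices of an invariant triangulation turns it into a non--zero class in the reduced $L^2$--cohomology of $D$. For a free cocompact action of an amenable group, reduced $L^2$--cohomology injects into ordinary cohomology (Cheeger and Gromov [4, 3.1]). But the form is exact. \qed

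\st{b) The limits of the construction}

\bigskip

\noindent{\it Remarks.} 1. Two is the least possible dimension in Theorem 1.1. If a curve is weakly C--hyperbolic, the normalization of each component is hyperbolic. Its fundamental group is big, and it is a free factor of the fundamental group of the curve.

\medskip

\noindent 2. Our functions do not separate the points of $\tilde X$. For example, a permutation of tracks that fixes $i_0,\dots,i_3$ commutes with $\Pi^k$ and preserves $\col$. So it does not change the values of these functions on $\{1\}\times\tilde S$. This is why we obtain only weak C--hyperbolicity.

\medskip

\noindent 3. The conjecture of [7] remains open for C--hyperbolic varieties in the strict sense, and its weak form remains open for normal varieties. By Theorem 1.1, a proof in either case must use the separation of points or the normality.

\bigskip

\begin{center}{\LARGE References}\end{center}

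{\footnotesize
\noindent [1] M. A. Armstrong. {\sl The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301

\noindent [2] G. Baumslag. {\sl A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. 35 (1972), 61--62

\noindent [3] K. S. Brown. {\sl Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75

\noindent [4] J. Cheeger, M. Gromov. {\sl $L_2$--cohomology and group cohomology}, Topology 25 (1986), 189--215

\noindent [5] T. Delzant. {\sl L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010), 119--125

\noindent [6] G. Dethloff, S. Orevkov, M. Zaidenberg. {\sl Plane curves with a big fundamental group of the complement}, arXiv:alg-geom/9607006

\noindent [7] G. Dethloff, M. Zaidenberg. {\sl Plane curves with hyperbolic and C--hyperbolic complements}, arXiv:alg-geom/9501007

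\noindent [8] J. Dodziuk. {\sl De Rham--Hodge theory for $L^2$--cohomology of infinite coverings}, Topology 16 (1977), 157--165

\noindent [9] D. Ferrand. {\sl Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585

\noindent [10] M. Goresky, R. MacPherson. {\sl Stratified Morse theory}, Berlin: Springer, 1988

\noindent [11] R. I. Grigorchuk. {\sl An example of a finitely presented amenable group not belonging to the class EG}, Sb. Math. 189 (1998), 75--95

\noindent [12] R. Grigorchuk, K. Medynets. {\sl Presentations of topological full groups by generators and relations}, J. Algebra 500 (2018), 46--68

\noindent [13] V. A. Kaimanovich. {\sl Brownian motion and harmonic functions on covering manifolds. An entropy approach}, Soviet Math. Dokl. 33 (1986), 812--816

\noindent [14] M. Kapovich. {\sl Dirichlet fundamental domains and complex--projective varieties}, arXiv:1201.3129

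\noindent [15] M. Kapovich, J. Koll\'ar. {\sl Fundamental groups of links of isolated singularities}, arXiv:1109.4047

\noindent [16] V. Ya. Lin. {\sl Liouville coverings of complex spaces, and amenable groups}, Math. USSR Sbornik 60 (1988), 197--216

\noindent [17] V. Ya. Lin, M. Zaidenberg. {\sl Liouville and Carath\'eodory coverings in Riemannian and complex geometry}, arXiv:alg-geom/9611020

\noindent [18] Y. Lodha, J. T. Moore. {\sl A nonamenable finitely presented group of piecewise projective homeomorphisms}, Groups Geom. Dyn. 10 (2016), 177--200

\noindent [19] T. Lyons, D. Sullivan. {\sl Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984), 299--323

\noindent [20] J. Milnor. {\sl Introduction to algebraic K--theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971

\noindent [21] J.-P. Serre. {\sl Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958, 24--53

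\noindent [22] C. Simpson. {\sl Local systems on proper algebraic V--manifolds}, arXiv:1010.3363
}

\end{document}
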